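\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Dt}{\Delta t}
\newcommand{\Dx}{\Delta x}
\newcommand{\gW}{\widehat{\nabla W}}
\newcommand{\ha}{\widehat{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of convergence at order $1/2$ of the upwind scheme\\
for the aggregation equation with pointy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delarue, Lagouti\`ere and Vauchelet proved that an upwind scheme for the aggregation equation with a pointy potential converges at order $1/2$ in Wasserstein distance, uniformly in time for radial, uniformly convex potentials. We give a short proof of their theorem. Within each time step, we advance first the exact solution and then the numerical one. The two moves are controlled by the same difference of interaction energies, with opposite signs, so the exact and numerical velocities never have to be compared. The argument gives explicit constants under a weaker CFL condition.
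\end{abstract}

\section{Introduction}

We consider the finite volume approximation of measure solutions to the aggregation equation
\begin{equation}\label{eq:agg}
\partial_t\rho=\dv\bigl((\nabla W*\rho)\rho\bigr),\qquad t>0,\quad x\in\RR^d,\qquad \rho(0)=\rho^{ini}.
\end{equation}
It describes a population whose members interact in pairs through the potential $W$, as in models of granular media, swarming and chemotaxis.

When $W$ has a corner at the origin, smooth densities may concentrate in finite time. Solutions can be continued as probability measures, either as gradient flows \cite{CDFLS} or along Filippov characteristics \cite{CJLV}, provided that $W:\RR^d\to\RR$ is \emph{pointy} in the following sense:
\begin{itemize}
\item[\bf (A0)] $W$ is even and vanishes at $0$;
\item[\bf (A1)] $W-\frac\lambda2|\cdot|^2$ is convex for some $\lambda\in\RR$;
\item[\bf (A2)] $W$ is of class $C^1$ on $\RR^d\setminus\{0\}$;
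\item[\bf (A3)] $W$ is globally Lipschitz.
\end{itemize}
The model cases are $|x|$ and $1-e^{-|x|}$. Assumption {\bf (A3)} implies $\lambda\le0$. We also treat $\lambda>0$, without {\bf (A3)}, for radial potentials and compactly supported data.

Finite volume schemes that still converge after concentration were given, without a rate, in \cite{JV,CJLV}. For linear transport with nonsmooth data, the order $1/2$ of the upwind scheme goes back to Kuznetsov \cite{Kuz}. It was explained in \cite{DL} by reading the scheme as a Markov chain, and this approach was extended to discontinuous velocities in \cite{DLV17}. Delarue, Lagouti\`ere and Vauchelet \cite{DLV} then obtained the order $1/2$ for \eqref{eq:agg}. Theirs is the only proof that we know of; see \cite{LST} for the analogous rate in the vanishing viscosity limit. At each time step, they select an optimal plan, transport it by the Filippov flow and by interpolation weights, and estimate the gap between the exact characteristic and the Euler step. This is done for initial data carried by the grid. General data are then reached through a stability theorem for \eqref{eq:agg}.

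Our proof needs no optimal plan, no interpolation weights, no comparison of the two velocities and no stability theorem. Its mechanism is already visible for a smooth convex function $F$ on $\RR^d$. Let $\dot x=-\nabla F(x)$ and $y_1=y_0-\Dt\,\nabla F(y_0)$. Since $F$ lies above its tangent planes and decreases along $x$,
\begin{align*}
|x(\Dt)-y_0|^2&\le|x(0)-y_0|^2+2\Dt\,\bigl[F(y_0)-F(x(\Dt))\bigr],\\
|x(\Dt)-y_1|^2&\le|x(\Dt)-y_0|^2+2\Dt\,\bigl[F(x(\Dt))-F(y_0)\bigr]+|y_1-y_0|^2 .
\end{align*}
The brackets cancel in the sum, so the squared error grows by at most the squared length of the step. The upwind scheme is, on average, such a step for the interaction energy, and its mean square length is $O(\Dt\,\Dx)$. Summing over the steps gives the order $1/2$.

The ingredients are known. The Markov chain comes from \cite{DL,DLV17}, and the invariant box used for $\lambda>0$ from \cite[Lemma 3.3]{DLV}. The convexity of the interaction energy is due to McCann \cite{McCann}; see also \cite{CMV,CDFLS}. The first inequality above is the evolution variational inequality \cite{AGS}, and the second is the basic inequality of the (stochastic) subgradient method \cite{NJLS}. Such inequalities have been used to obtain rates for implicit schemes \cite{NSV,AGS}, Langevin algorithms \cite{Bernton,DMM}, explicit Euler schemes in Wasserstein space \cite{CSS} and a nonlocal-to-local limit \cite{CEFS}. Our contribution is to combine them for the upwind scheme in the order that makes the energies cancel.

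Section \ref{sec:main} states the result, and Section \ref{sec:scheme} represents the scheme by a random walk. The error estimate is proved in Section \ref{sec:order} and carried over to simplicial meshes in Section \ref{sec:mesh}.

\section{Notation and main result}\label{sec:main}

\subsection{Notation}

We write $a^\pm=\max(\pm a,0)$, and $B_\infty(x,R)$ for the closed ball of the maximum norm. On the set $\calP_2(\RR^d)$ of probability measures with finite second moment, the Wasserstein distance is given by $d_W(\mu,\nu)^2=\inf\EE|U-V|^2$, the infimum being over pairs of random vectors with laws $\mu$ and $\nu$. We set
\[
\Cov(U,V):=\EE\langle U-\EE U,V-\EE V\rangle,\qquad \|U\|:=\Cov(U,U)^{1/2}.
\]
Thus $\|\cdot\|$ is a seminorm, the \emph{standard deviation}, and $\EE|U|^2=|\EE U|^2+\|U\|^2$. Primes denote independent copies.

\subsection{Solutions and characteristics}

Let $\gW$ be equal to $\nabla W$ on $\RR^d\setminus\{0\}$ and to $0$ at the origin. This map is odd. Under {\bf (A0)--(A2)}, $W$ is locally Lipschitz and
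\begin{equation}\label{eq:tangent}
W(q)\ge W(p)+\langle\gW(p),q-p\rangle+\frac\lambda2|q-p|^2,\qquad p,q\in\RR^d.
\end{equation}
For $p\ne0$, this is the tangent inequality for $W-\frac\lambda2|\cdot|^2$. For $p=0$, it holds because an even convex function is minimal at the origin.

The velocity generated by a probability measure $\mu$ is
\[
\ha_\mu(x):=-\int_{\RR^d}\gW(x-y)\,\mu(dy).
\]
For a random vector $U$ with law $\mu$, we abbreviate $A(U):=\ha_\mu(U)$. A \emph{solution} of \eqref{eq:agg} is a narrowly continuous curve of probability measures, starting from $\rho^{ini}$, such that $\partial_t\rho+\dv(\ha_{\rho(t)}\rho)=0$ in the sense of distributions. Existence and uniqueness in the two settings considered below are known (see \cite{CDFLS,CJLV} and \cite[Theorem 2.1]{DLV}), but we do not use them. We only need characteristics. The Filippov flow used in \cite{DLV} provides them, and so does the following general fact on linear continuity equations, which is the only result that we quote without proof.

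\begin{theorem}[Superposition principle, {\cite[Theorem 8.2.1]{AGS}}]\label{th:super}
Let $(\rho(t))_{0\le t\le T}$ be a narrowly continuous curve of probability measures on $\RR^d$ that solves $\partial_t\rho+\dv(b\rho)=0$, where $b$ is Borel and $\int_0^T\!\int|b|^2\,d\rho(t)\,dt<\infty$. Then there is a random absolutely continuous path $(X_t)_{0\le t\le T}$ such that $X_t$ has law $\rho(t)$ for every $t$ and, almost surely, $\dot X_t=b(t,X_t)$ for a.e.\ $t$.
\end{theorem}

\subsection{Main result}

Fix a time step $\Dt$ and space steps $\Dx_1,\dots,\Dx_d$. Put $t^n=n\Dt$ and $\Dx=\max_i\Dx_i$, and let $(e_i)$ be the canonical basis. For $J\in\ZZ^d$, the node $x_J=(J_i\Dx_i)_i$ is the center of the cell $C_J=x_J+\prod_i[-\Dx_i/2,\Dx_i/2)$. The scheme of \cite{DLV} starts from $\rho^0_J=\rho^{ini}(C_J)$ and reads
\begin{equation}\label{eq:scheme}
\rho^{n+1}_J=\Bigl(1-\sum_{i=1}^d\frac{\Dt}{\Dx_i}|a^n_{i,J}|\Bigr)\rho^n_J
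+\sum_{i=1}^d\frac{\Dt}{\Dx_i}\Bigl((a^n_{i,J-e_i})^+\rho^n_{J-e_i}+(a^n_{i,J+e_i})^-\rho^n_{J+e_i}\Bigr),
\end{equation}
where
\[
\rho^n_{\Dx}:=\sum_{J\in\ZZ^d}\rho^n_J\,\delta_{x_J},\qquad a^n_J=(a^n_{i,J})_{1\le i\le d}:=\ha_{\rho^n_{\Dx}}(x_J).
\]
Given a bound $w_\infty$ on the gradient of $W$, specified below, we impose the CFL condition
\begin{equation}\label{eq:CFL}
w_\infty\sum_{i=1}^d\frac{\Dt}{\Dx_i}\le1,
\end{equation}
and we set $K:=(4+\sqrt d)\,w_\infty$.

\begin{theorem}\label{th:main}
(i) Let $W$ satisfy {\bf (A0)--(A3)}, with $|\gW|\le w_\infty$, and let $\rho$ be a solution with $\rho^{ini}\in\calP_2(\RR^d)$. Under \eqref{eq:CFL}, for all $n\in\NN$,
\begin{equation}\label{eq:bound1}
d_W\bigl(\rho(t^n),\rho^n_{\Dx}\bigr)^2\le e^{2|\lambda|t^n}\Bigl(K\,t^n\Dx+\frac d4\Dx^2\Bigr).
\end{equation}

(ii) Let $W$ be radial and satisfy {\bf (A0)--(A2)} with $\lambda>0$. Let $\rho^{ini}$ have center of mass $M_1$ and support in $B_\infty(M_1,R)$, and let $\rho$ be a solution supported in that ball. Put $w_\infty=\sup_{B_\infty(0,2R+2\Dx)}|\gW|$. Under \eqref{eq:CFL}, for all $n\in\NN$,
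\begin{equation}\label{eq:bound2}
d_W\bigl(\rho(t^n),\rho^n_{\Dx}\bigr)^2\le K\min\Bigl(t^n,\frac1\lambda\Bigr)\Dx+\frac d4\Dx^2 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.2]{DLV}. Indeed, taking square roots gives, in both cases,
\[
d_W\bigl(\rho(t^n),\rho^n_{\Dx}\bigr)\le C\,e^{|\lambda|(1+\Dt)t^n}\bigl(\sqrt{t^n\Dx}+\Dx\bigr),\qquad C=\max\bigl(\sqrt K,\sqrt d/2\bigr).
\]
In case (ii), it also gives the time-uniform bound $C(\sqrt{\Dx}+\Dx)$, with $C=\max(\sqrt{K/\lambda},\sqrt d/2)$. In \cite{DLV}, the left-hand side of \eqref{eq:CFL} is required to be less than $1/2$, and case (ii) assumes in addition that $\Dt\le1/2$ and $2\lambda\Dt<1$.

\section{Properties of the scheme}\label{sec:scheme}

From now on, we work under the hypotheses of Theorem \ref{th:main}, on an arbitrary bounded time interval. In both cases $|\ha_{\rho(t)}|\le w_\infty$ on the support of $\rho(t)$. Theorem \ref{th:super} therefore gives a random path $X$ such that $X_t$ has law $\rho(t)$ and, almost surely,
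\begin{equation}\label{eq:X}
\dot X_t=A(X_t),\qquad|\dot X_t|\le w_\infty\qquad\text{for a.e. }t.
\end{equation}
In case (ii), applying \eqref{eq:tangent} to $(p,q)=(z,0)$ and $(0,z)$ gives $\langle\gW(z),z\rangle\ge\lambda|z|^2$. As $W$ is radial, $\gW(z)$ is then a nonnegative multiple of $z$. The choice $z=\Dx\,e_1$ also shows that $w_\infty\ge\lambda\Dx$, which is trivially true in case (i). Hence \eqref{eq:CFL} implies, in both cases,
\begin{equation}\label{eq:steps}
w_\infty\Dt\le\Dx,\qquad\lambda\Dt\le1 .
\end{equation}

\begin{lemma}\label{lem:walk}
On an extension of the probability space, there are random vectors $Y_n$ with laws $\rho^n_{\Dx}$ such that $|Y_0-X_0|^2\le d\,\Dx^2/4$ and
\begin{equation}\label{eq:Y}
\EE[Y_{n+1}-Y_n\,|\,\calF_n]=\Dt\,A(Y_n),\qquad\EE|Y_{n+1}-Y_n|^2\le\sqrt d\,w_\infty\Dt\,\Dx,
\end{equation}
where $\calF_n$ is generated by $Y_0,\dots,Y_n$ and the whole path $X$.
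\end{lemma}

\begin{proof}
Let $Y_0$ be the center of the cell containing $X_0$. In case (i), put $Q=\RR^d$. In case (ii), let $Q$ be the smallest closed box, with sides parallel to the axes, that contains the support of $\rho^0_{\Dx}$. Its sides have length at most $2R+\Dx$. In both cases, $|\gW(x-y)|\le w_\infty$ for $x,y\in Q$.

Assume that $Y_n$ has law $\rho^n_{\Dx}$ and lies in $Q$. Then $|a^n_J|\le w_\infty$ for $x_J\in Q$. Given $\calF_n$, on the event $\{Y_n=x_J\}$, let
\[
Y_{n+1}=x_J\pm\Dx_i\,e_i\quad\text{with probability}\quad\frac{\Dt}{\Dx_i}(a^n_{i,J})^\pm,\qquad i=1,\dots,d,
\]
and let $Y_{n+1}=x_J$ with the remaining probability, which is nonnegative by \eqref{eq:CFL}. Formula \eqref{eq:scheme} says exactly that $Y_{n+1}$ has law $\rho^{n+1}_{\Dx}$. The jump has conditional mean $\Dt\,a^n_J=\Dt\,A(Y_n)$ and conditional second moment $\Dt\sum_i\Dx_i|a^n_{i,J}|\le\sqrt d\,w_\infty\Dt\,\Dx$, which proves \eqref{eq:Y}.

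It remains to check that $Y_{n+1}\in Q$ in case (ii). The vector $a^n_J$ is a nonnegative combination of vectors $y-x_J$ with $y\in Q$. So if $x_J$ lies on a face of $Q$, the outward normal component of $a^n_J$ is nonpositive, and the jump across that face has probability zero.
\end{proof}

\section{Proof of the error estimate}\label{sec:order}

\subsection{Preliminaries}

All the random vectors below are square integrable, and bounded in case (ii), so every expectation is finite. We define the interaction energy by $\calE(U):=\EE\,W(U-U')$.

\begin{lemma}\label{lem:energy}
For all such $U$ and $V$, we have $\EE A(U)=0$ and
\begin{equation}\label{eq:convex}
2\Cov\bigl(A(U),U-V\bigr)\le\calE(V)-\calE(U)-\lambda\|U-V\|^2 .
\end{equation}
Moreover, $t\mapsto\calE(X_t)$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $(U',H')$ be an independent copy of a pair $(U,H)$. Exchanging the two copies and using that $\gW$ is odd, we get
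\begin{equation}\label{eq:sym}
\EE\langle\gW(U-U'),H-H'\rangle=2\,\EE\langle\gW(U-U'),H\rangle=-2\,\EE\langle A(U),H\rangle .
\end{equation}
Constant vectors $H$ give $\EE A(U)=0$. Next, take the expectation of \eqref{eq:tangent} with $p=U-U'$ and $q=V-V'$. With $H=V-U$, we have $q-p=H-H'$ and $\EE|H-H'|^2=2\|H\|^2$, so \eqref{eq:sym} yields \eqref{eq:convex}.

Finally, let $p_t=X_t-X'_t$. Both $p_t$ and $W(p_t)$ are Lipschitz in $t$. By \eqref{eq:tangent}, the function $s\mapsto W(p_s)-\langle\gW(p_t),p_s\rangle-\frac\lambda2|p_s-p_t|^2$ is minimal at $s=t$. Hence $\frac d{dt}W(p_t)=\langle\gW(p_t),\dot p_t\rangle$ for a.e.\ $t$, as in the classical chain rule \cite[Lemme 3.3]{Brezis}. Fubini's theorem and \eqref{eq:sym} with $U=X_r$, $H=A(X_r)$ give $\calE(X_t)-\calE(X_s)=-2\int_s^t\EE|A(X_r)|^2\,dr\le0$ for $s\le t$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Since $A$ has mean zero, \eqref{eq:X} and \eqref{eq:Y} show that $m:=\EE(X_t-Y_n)$ depends neither on $t$ nor on $n$. With $D_n:=\|X_{t^n}-Y_n\|$, we thus have
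\begin{equation}\label{eq:reduce}
d_W\bigl(\rho(t^n),\rho^n_{\Dx}\bigr)^2\le|m|^2+D_n^2,\qquad|m|^2+D_0^2=\EE|X_0-Y_0|^2\le\frac d4\Dx^2 .
\end{equation}
Fix $n$ and put $f(t):=\|X_t-Y_n\|$ for $t\in[t^n,t^{n+1}]$. This function is $w_\infty$-Lipschitz, and $f(t^n)=D_n$.

\medskip\noindent
{\bf 1st step: the exact solution moves.} By \eqref{eq:X} and Lemma \ref{lem:energy}, for a.e.\ $t\in[t^n,t^{n+1}]$,
\[
\frac d{dt}f(t)^2=2\Cov\bigl(A(X_t),X_t-Y_n\bigr)\le\calE(Y_n)-\calE(X_t)-\lambda f(t)^2 .
\]
As $\calE(X_t)\ge\calE(X_{t^{n+1}})$, integration gives
\begin{equation}\label{eq:half1}
f(t^{n+1})^2\le D_n^2+\Dt\,\bigl[\calE(Y_n)-\calE(X_{t^{n+1}})\bigr]-\lambda\int_{t^n}^{t^{n+1}}f(t)^2\,dt .
\end{equation}

\medskip\noindent
{\bf 2nd step: the numerical solution moves.} The vector $Y_n-X_{t^{n+1}}$ is $\calF_n$-measurable. Expanding the square and using \eqref{eq:Y}, then \eqref{eq:convex}, we obtain
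\begin{align}
D_{n+1}^2&=f(t^{n+1})^2+2\Dt\Cov\bigl(A(Y_n),Y_n-X_{t^{n+1}}\bigr)+\|Y_{n+1}-Y_n\|^2\notag\\
&\le f(t^{n+1})^2+\Dt\,\bigl[\calE(X_{t^{n+1}})-\calE(Y_n)\bigr]-\lambda\Dt\,f(t^{n+1})^2+\sqrt d\,w_\infty\Dt\,\Dx .\label{eq:half2}
\end{align}

\medskip\noindent
{\bf 3rd step: the energies cancel.} Let $\theta:=\lambda\Dt$, and let $s$ minimize $\lambda f^2$ on $[t^n,t^{n+1}]$. The sum of \eqref{eq:half1} and \eqref{eq:half2} gives
\[
D_{n+1}^2\le D_n^2-2\theta f(s)^2+\sqrt d\,w_\infty\Dt\,\Dx .
\]
Write $f(s)=D_n+\delta$. By \eqref{eq:steps}, $\theta\le1$ and $\delta^2\le w_\infty^2\Dt^2\le w_\infty\Dt\,\Dx$. The identity
\[
D_n^2-2\theta(D_n+\delta)^2=(1-\theta)^2D_n^2-(\theta D_n+2\delta)^2+(4-2\theta)\delta^2
\]
therefore leads to
\begin{equation}\label{eq:rec}
D_{n+1}^2\le(1-\theta)^2D_n^2+(1+\theta^-)\,K\Dt\,\Dx .
\end{equation}

In case (i), both $(1-\theta)^2$ and $1+\theta^-$ are at most $e^{2|\lambda|\Dt}$. By induction,
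\[
D_n^2\le e^{2|\lambda|t^n}\bigl(D_0^2+K\,t^n\Dx\bigr).
\]
In case (ii), $0<\theta\le1$, so $(1-\theta)^2\le1-\theta$ and
\[
D_n^2\le D_0^2+K\Dt\,\Dx\sum_{k=0}^{n-1}(1-\theta)^k\le D_0^2+K\min\Bigl(t^n,\frac1\lambda\Bigr)\Dx .
\]
Together with \eqref{eq:reduce}, these bounds give \eqref{eq:bound1} and \eqref{eq:bound2}.\qed

\section{Simplicial meshes}\label{sec:mesh}

The grid enters Section \ref{sec:order} only through \eqref{eq:steps} and Lemma \ref{lem:walk}, so the proof also applies to the forward semi-Lagrangian scheme of \cite[Section 5]{DLV}. Assume {\bf (A0)--(A3)}. Take a conforming simplicial mesh of $\RR^d$ with edges at most $\Dx$ and heights at least $\hbar>0$, and let $w_\infty\Dt\le\hbar$. The initial mass of each cell is placed at one of its vertices. At step $n$, the mass at a node $x$ is moved to $x+\Dt\,\ha_{\rho^n_{\Dx}}(x)$, which lies in a simplex with vertex $x$. It is then shared among the vertices of that simplex according to barycentric coordinates.

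Let $Y_0$ be the vertex assigned to the cell of $X_0$, and draw $Y_{n+1}$ with these coordinates as probabilities. Then $|Y_0-X_0|\le\Dx$, and the identity in \eqref{eq:Y} holds. Barycentric coordinates are $\hbar^{-1}$-Lipschitz, so the walk leaves its node with probability at most $w_\infty\Dt/\hbar$. Hence $\EE|Y_{n+1}-Y_n|^2\le w_\infty\Dt\,\Dx^2/\hbar$, and Section \ref{sec:order} yields
\[
d_W\bigl(\rho(t^n),\rho^n_{\Dx}\bigr)^2\le e^{2|\lambda|t^n}\Bigl(\bigl(4+\Dx/\hbar\bigr)\,w_\infty t^n\Dx+\Dx^2\Bigr).
\]
The order is again $1/2$ on any family of meshes for which $\Dx/\hbar$ is bounded.

\end{document}
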